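\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Gg}{\mathfrak{g}}
\newcommand{\Aa}{\mathfrak{a}}
\newcommand{\Bb}{\mathfrak{b}}
\newcommand{\Jj}{\mathfrak{j}}
\newcommand{\Ll}{\mathfrak{l}}
\newcommand{\Mm}{\mathfrak{m}}
\newcommand{\Nn}{\mathfrak{n}}
\newcommand{\Ss}{\mathfrak{s}}
\newcommand{\Tt}{\mathfrak{t}}
\newcommand{\Uu}{\mathfrak{u}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\title{Rational singularities of the commuting scheme of $\mathfrak{g}_2$ and a classification of Mather--Jacobian canonical commuting schemes}
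\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the commuting scheme of a complex simple Lie algebra is Mather--Jacobian canonical if and only if the Lie algebra is $\Gg_2$, $\sll_n$ with $n\leq10$, $\so_n$ with $n\leq12$, or $\spp_n$ with $n\leq8$. In all these cases the commuting scheme therefore has rational singularities. For $\Gg_2$ this strengthens Goyal's theorem that it is normal and Cohen--Macaulay. The main ingredient is an inequality satisfied by the limits of Cartan subalgebras at which a certain log canonical threshold is computed.
\end{abstract}

\maketitle

\section{Introduction}

The commuting scheme $\cc(\Gg)\subseteq\Gg\times\Gg$ of a complex reductive Lie algebra $\Gg$ is defined by the equation $[x,y]=0$. Richardson \cite{Ri} proved that it is irreducible, and Ginzburg \cite{Gin} proved that its normalization is Cohen--Macaulay. Recently, Goyal \cite{Goy} used Gr\"obner bases to show that $\cc(\Gg_2)$ is reduced, normal and Cohen--Macaulay, and computed its Hilbert series. Sempliner and Yang \cite{SY} proved that $\cc(\Gg)$ is normal and Cohen--Macaulay for every $\Gg$.

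The natural next question is whether the singularities are rational. This is asserted for all $\Gg$ in the preprint \cite{CZ}, but together with the Gorenstein property, which fails for $\sll_2$ and for $\Gg_2$. We make no use of that preprint. Since $\cc(\Gg)$ is not Gorenstein, we work with \emph{Mather--Jacobian canonical} (MJ-canonical) singularities \cite{dFD,Ish,EIM,EI}. This condition makes sense for any variety, can be read off from the jet schemes, and is stronger than having rational singularities. Sethuraman and \v{S}ivic \cite{SS} showed that the jet schemes of the commuting scheme of $n\times n$ matrices are all irreducible for $n\leq3$, and that each one of positive order is reducible for large $n$. In particular, $\cc(\sll_2)$ and $\cc(\sll_3)$ are MJ-canonical.

Our main result settles the question of MJ-canonicity in every type.

\begin{theorem}\label{thm:main}
For a complex simple Lie algebra $\Gg$, the following are equivalent.
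\begin{enumerate}
\item[(a)] The commuting scheme $\cc(\Gg)$ is MJ-canonical.
\item[(b)] For every $q\geq0$, the scheme of commuting pairs in $\Gg[t]/(t^{q+1})$ has dimension $(q+1)\dim\cc(\Gg)$ and has exactly one irreducible component of this dimension.
\item[(c)] $\Gg$ is of type $A_l$ $(l\leq9)$, $B_l$ $(l\leq5)$, $C_l$ $(l\leq4)$, $D_l$ $(l\leq6)$ or $G_2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
For $\Gg$ as in \textup{(c)}, and in particular for $\Gg=\Gg_2$, the scheme $\cc(\Gg)$ has rational singularities, and there is a boundary $\Delta$ such that $(\cc(\Gg),\Delta)$ is klt.
\end{corollary}

Having rational singularities is insensitive to extension of the base field, so this conclusion holds over every field of characteristic zero. We use \cite{SY} only to know that $\cc(\Gg)$ is reduced, which for $\Gg_2$ is also proved in \cite{Goy}. Thus, for $\Gg$ as in (c), we also get a new proof that the underlying variety is normal and Cohen--Macaulay. No computer calculations are involved.

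The proof has three steps.
\begin{enumerate}
\item Condition (b) says that the Pfaffian ideal of the non-regular locus of $\Gg$ has log canonical threshold greater than $2$.
\item If this fails for $\Gg$ but for no proper Levi subalgebra, then some nilpotent limit of Cartan subalgebras satisfies an inequality for \emph{every} grading of $\Gg$ (Proposition~\ref{prop:key}).
\item For $\Gg$ as in (c), we find a grading that violates the inequality. For $\Gg_2$ this takes a few lines.
\end{enumerate}
The variety of limits of Cartan subalgebras is the variety of reductions studied in \cite{IM,LB}. Step (2) twists a valuation by a one-parameter subgroup. This idea is familiar from K-stability (see \cite{Li}) and from the Flenner--Watanabe criterion for graded rational singularities \cite{Wat}.

\subsection{Future directions}
The list in Theorem~\ref{thm:main} is sharp for MJ-canonicity. We do not claim that it is sharp for rational singularities, and we do not decide that question for any simple Lie algebra outside the list. We also do not know whether the jet schemes in (b) have components of smaller dimension.

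\subsection{Structure of the paper}
Section~\ref{sec:back} contains step (1) and describes a log resolution. Section~\ref{sec:key} contains step (2), shows that (b) implies (c), and treats $\Gg_2$. Step (3) for the classical Lie algebras occupies Sections~\ref{sec:large} and~\ref{sec:small}.

\section{Background and notation}\label{sec:back}

Let $\Gg$ be simple of rank $r$ and dimension $2N+r$, with adjoint group $G$ and Killing form $\kappa$. Then $\cc:=\cc(\Gg)$ has dimension $\dim\Gg+r$. We refer to \cite{CM} for standard facts about nilpotent orbits.

\subsection{Jets and the Pfaffian ideal}
A variety $Z$ is MJ-canonical if $\ord_E(\mathrm{Jac}_f)\geq\ord_E(\mathrm{Jac}_Z)$ for every prime divisor $E$ on every resolution $f$ of $Z$, where $\mathrm{Jac}$ denotes the Jacobian ideal. We use two facts, for which see \cite[\S\S2--3]{EI}.
\begin{enumerate}
\item[(MJ1)] Let $Z'\subsetneq Z$ be a closed subset containing the singular locus. Then $Z$ is MJ-canonical if and only if, for every $q$, the space of $q$-jets centred in $Z'$ has dimension less than $(q+1)\dim Z$.
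\item[(MJ2)] An MJ-canonical variety is normal, has rational singularities, and admits a boundary making it klt.
\end{enumerate}

The open subset of $\cc$ where $x$ is regular is a vector bundle over the regular locus of $\Gg$. Let $\cc'$ be its complement. Condition (b) says exactly that the $q$-jets of $\cc$ centred in $\cc'$ have dimension less than $(q+1)\dim\cc$. By (MJ1), it implies that $\cc_{\rm red}$ is MJ-canonical. Since $\cc$ is reduced \cite[Theorem 1.2]{SY}, conditions (a) and (b) are equivalent. Corollary~\ref{cor:main} follows from Theorem~\ref{thm:main} and (MJ2).

Let $\Jj\subseteq\CC[\Gg]$ be the ideal generated by the Pfaffians of size $2N$ of the skew form $\kappa(x,[\cdot,\cdot])$.

\begin{proposition}\label{prop:jets}
Condition \textup{(b)} holds if and only if the pair $(\Gg,\Jj^2)$ is klt.
\end{proposition}

\begin{proof}
By \cite{Mus}, the pair is klt if and only if the arcs with $\ord\Jj\geq p$ have codimension greater than $2p$ for all $p\geq1$. Along an arc $x$, the skew form is a direct sum of a zero form of size $r$ and $N$ hyperbolic planes scaled by $t^{e_1},\dots,t^{e_N}$, where $0\leq e_i\leq\infty$ and $\sum e_i=\ord_x\Jj$. The centralizer of $x$ in $\Gg[t]/(t^{q+1})$ therefore has dimension
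\[r(q+1)+2p(x),\qquad p(x):=\sum_i\min(e_i,q+1).\]
Also, $p(x)=0$ if and only if $x(0)$ is regular. If the pair is klt, the $q$-jets with $p(x)=p\geq1$ have codimension greater than $2p$, and (b) follows. Otherwise, choose $p$ violating the criterion and take $q=p-1$. The $q$-jets with $\ord\Jj\geq p$ have codimension at most $2p$ and satisfy $p(x)\geq p$, so (b) fails.
\end{proof}

\begin{lemma}\label{lem:levi}
Let $\Ll$ be the centralizer of the semisimple part of $x\in\Gg$. If the corresponding pairs for all simple factors of $\Ll$ are klt, then $(\Gg,\Jj^2)$ is klt near $x$. Conversely, if $(\Gg,\Jj^2)$ is klt, then so are the pairs for all simple factors of all Levi subalgebras.
\end{lemma}

\begin{proof}
The action map $G\times\Ll\to\Gg$ is smooth at the points $(1,y)$ for which $\ad y$ is invertible on $\Ll^\perp$. These include $y=x$, and they include a central translate of any given element of $\Ll$. At such points the skew form is the sum of its restriction to $\Ll$ and a non-degenerate form on $\Ll^\perp$. Hence $\Jj$ pulls back to the product of the Pfaffian ideals of the simple factors of $\Ll$. Being klt is local in the smooth topology, and a product of pairs is klt exactly when each factor is.
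\end{proof}

\subsection{Limits of Cartan subalgebras}
Let $R^\circ\subseteq\mathrm{Gr}(r,\Gg)$ be the set of Cartan subalgebras and let $R$ be its closure. Choose a $G$-equivariant resolution $Y\to R$, isomorphic over $R^\circ$, such that $Y\setminus R^\circ$ is a simple normal crossing divisor. Let $X\subseteq Y\times\Gg$ be the total space of the tautological bundle, and let $X^\circ$ be its restriction to $R^\circ$. The map $X\to\Gg$ is proper and birational, and $G\times\CC^*$ acts on $X$.

On $R^\circ$ we have, each up to sign, an invariant volume form $\omega$ and the Pl\"ucker vector $v\in\Lambda^r\Gg$ normalized by $\kappa(v,v)=1$. Let $\Omega$ be the product of $\omega$ and the fibrewise volume form dual to $v$. It is a $G$-invariant volume form on $X^\circ$ of weight $r$ for $\CC^*$. For a boundary divisor $F\subset Y$, let $\varphi_F$ and $P_F+1$ be the orders of the poles of $v$ and $\omega$ along $F$. These are half-integers. Along the preimage of $F$ in $X$, the form $\Omega$ has order $\varphi_F-P_F-1$.

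We have $\varphi_F>0$, because $\kappa$ is degenerate on every $\Aa\in R\setminus R^\circ$. Indeed, if $\kappa$ is non-degenerate on the abelian subalgebra $\Aa$, then $\Aa$ has no non-zero nilpotent elements. The semisimple parts of its elements then form a Cartan subalgebra, which centralizes $\Aa$ and so equals it.

Let $\delta$ be the product of the positive roots. Up to constants, Lebesgue measure on $\Gg$ pulls back to $\delta^2\Omega$, and the vector of Pfaffians in $\Lambda^{2N}\Gg^*\simeq\Lambda^r\Gg$ pulls back to $\delta v$. Thus $\Jj\oo_X$ is invertible, and the discrepancy divisor of $(\Gg,\Jj^2)$ on $X$ is supported on the boundary, with coefficients $3\varphi_F-P_F-1$. Consequently,
\begin{equation}\label{eq:sigma}
(\Gg,\Jj^2)\text{ is klt}\iff\sigma:=\max_F P_F/\varphi_F<3.
\end{equation}

A \emph{test family} $\Psi(u,\tau)$ is a holomorphic map from the product of a polydisc and a punctured disc to $R^\circ$ or $X^\circ$, with source and target of equal dimension, which is meromorphic along $\tau=0$. In the case of $X^\circ$ we require its $\Gg$-component to be bounded. It extends to $Y$ or $X$ at a general point of $\tau=0$, where the boundary divisors pull back with multiplicities $m_F\geq0$. We write $\ord$ for the order in $\tau$ at a general $u$, measuring volume forms against $du\wedge d\tau/\tau$. Logarithmic forms pull back to logarithmic forms, so
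\begin{equation}\label{eq:test}
\ord\Psi^*v=-\sum m_F\varphi_F,\qquad\ord\Psi^*\omega\geq-\sum m_FP_F,\qquad\ord\Psi^*\Omega\geq\sum m_F(\varphi_F-P_F).
\end{equation}
We allow fractional powers of $\tau$, which can be removed by a ramified cover.

\section{An inequality for limits of Cartan subalgebras}\label{sec:key}

A \emph{grading} $\Gg=\bigoplus\Gg_i$ is the eigenspace decomposition of a semisimple element $\lambda\in\Gg$ with rational eigenvalues. For a subspace $L\subseteq\Gg$, let $\gr L=\lim_{\tau\to0}\tau^\lambda L$ be the span of the lowest-degree components of its elements. Let $w(L)=w_\lambda(L)$ be the trace of $\ad\lambda$ on $\gr L$. This is the lowest degree occurring in the Pl\"ucker vector of $L$. For $\Aa\in R$ and $e\in\Aa$, put
\[\Ss:=\{z\in\Gg:[z,\Aa]\subseteq\Aa,\ [z,e]=0\}.\]
We call $\Aa$ nilpotent if all its elements are nilpotent.

\subsection{The inequality}

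\begin{proposition}\label{prop:key}
Suppose that $(\Gg,\Jj^2)$ is klt outside the nilpotent cone but is not klt. Then there is a nilpotent $\Aa\in R$ such that a very general $e\in\Aa$ has the following property. For every grading with $w(\Aa)\geq0$ and every $d\in\mathbb{Q}$ with $e\in\Gg_{\geq d}$,
\begin{equation}\label{eq:key}
w(\Ss)\geq2w(\Aa)+rd.
\end{equation}
\end{proposition}

\begin{proof}
Choose $F$ with $P_F=\sigma\varphi_F$, where $\sigma\geq3$ by \eqref{eq:sigma}. Let $E\subset X$ be its preimage, and let $Z\subseteq R\times\Gg$ be the image of $E$. Since $E$ has non-positive log discrepancy, it maps into the nilpotent cone. So every $\Aa$ in the image of $F$ is nilpotent.

Given a grading and $c,d\in\mathbb{Q}$, partition the closed set
\[\{(\Aa',e')\in Z:w(\Aa')\geq c,\ e'\in\Gg_{\geq d}\}\]
into smooth locally closed strata $Z'$. Up to conjugacy there are only countably many such data. By generic smoothness, a very general point $\zeta=(\Aa,e)$ of $Z$ is a smooth point and a regular value of all the action maps $G\times Z'\to Z$ and of $E\to Z$. Choose $p\in E$ above $\zeta$ lying on no other boundary divisor.

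Now fix a grading and $d$ as in the statement, and take $c=w(\Aa)$. Let $\Mm$ be a graded complement of $\gr\Ss$ in $\Gg$. It is also a complement of the stabilizer $\Ss$ of $\zeta$, and $w(\Mm)=-w(\Ss)$. For the stratum $Z'$ through $\zeta$ we have $T_\zeta Z=T_\zeta Z'+\Mm\cdot\zeta$. Hence there is a smooth germ $S\subseteq E$ through $p$, mapping into $Z'$, such that $T_pE=T_pS\oplus\Mm\cdot p$. Extend $S$ to an embedding $\gamma(u,\tau)$ of $S\times(\text{disc})$ in $X$, transverse to $E$, with $\gamma(u,0)=u$. For a small rational $\varepsilon>0$ and $\xi\in\Mm$ near $0$, set
\[\Psi(\xi,u,\tau):=\exp(\xi)\cdot(\tau^{\varepsilon\lambda},\tau^{-\varepsilon d})\cdot\gamma(u,\tau).\]

Let $(\Aa_u,e_u)\in Z'$ be the image of $u$. The $\Gg$-component of $\gamma$ is $e_u+O(\tau)$ with $e_u\in\Gg_{\geq d}$. So the $\Gg$-component of $\Psi$ is bounded, and $\Psi$ is a test family. Next, $\gamma^*v=\tau^{-\varphi_F}(v_u+O(\tau))$, where $v_u$ is a Pl\"ucker vector of $\Aa_u$. As $w(\Aa_u)\geq w(\Aa)$, this gives
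\[\ord\Psi^*v\geq-\varphi_F+\varepsilon w(\Aa).\]

To estimate $\Psi^*\Omega$, let $(\xi_i)$ be a homogeneous basis of $\Mm$, and let $\#$ denote the vector field generated by an element of $\Gg\oplus\CC$. At $\xi=0$, translate the derivatives $\partial_{\xi_i}\Psi$, $\partial_u\Psi$ and $\tau\partial_\tau\Psi$ by the inverse of $(\tau^{\varepsilon\lambda},\tau^{-\varepsilon d})$. We obtain
\[\tau^{-\varepsilon\deg\xi_i}\xi_i^\#,\qquad\partial_u\gamma,\qquad\tau\partial_\tau\gamma+\varepsilon(\lambda,-d)^\#.\]
The fields generated by $G\times\CC^*$ are tangent to $E$. For $\varepsilon=0$ the displayed vectors form a basis of $T_X(-\log E)$ at $p$. So they still do for small $\varepsilon$, once the powers of $\tau$ in the first entry are removed. Since $\Omega$ has weight $r$, we get
\[\ord\Psi^*\Omega\leq\varphi_F-P_F+\varepsilon\bigl(w(\Ss)-rd\bigr).\]
On the other hand, \eqref{eq:test} gives $\ord\Psi^*\Omega\geq(\sigma-1)\ord\Psi^*v$. Substituting both estimates and $P_F=\sigma\varphi_F$ yields $w(\Ss)-rd\geq(\sigma-1)w(\Aa)\geq2w(\Aa)$.
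\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The following is proved in Section~\ref{sec:dynkin} for $\Gg_2$, and in Sections~\ref{sec:large} and~\ref{sec:small} for the classical types.

\begin{proposition}\label{prop:alg}
Let $\Gg$ be as in \textup{(c)}, let $\Aa\in R$ be nilpotent and let $e\in\Aa$ be general. Then \eqref{eq:key} fails for some grading with $w(\Aa)>0$ and some $d$ with $e\in\Gg_{\geq d}$.
\end{proposition}

The list (c) is closed under taking simple factors of Levi subalgebras. By induction on the rank, Lemma~\ref{lem:levi} and Propositions~\ref{prop:key} and~\ref{prop:alg} show that $(\Gg,\Jj^2)$ is klt for $\Gg$ in this list. By Proposition~\ref{prop:jets}, (c) implies (b).

Every other simple Lie algebra has a Levi subalgebra of one of the types in the table below. By Lemma~\ref{lem:levi}, it remains to show that $\sigma\geq3$ for these. Each has a grading in degrees $-2,\dots,2$ as follows.
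\[\begin{array}{c|cccccc}
\Gg&A_{10}&B_6&C_5&D_7&E_6&F_4\\\hline
\text{type of the degree $0$ part}&A_4A_5&A_2B_3&A_4&A_2D_4&A_5&C_3\\
\text{dimension in degree $1$}&30&21&15&24&20&14\\
\text{dimension in degree $2$}&0&3&0&3&1&1
\end{array}\]
Write $n_1,n_2$ for the two dimensions. In each case $n_1+2n_2\geq3(r+n_2)$. A maximal torus of $G$ acts faithfully on the flag variety, so a general Cartan subalgebra $\Tt$ meets a given Borel subalgebra trivially. In particular, $\Tt\cap(\Gg_{>0}+\CC\lambda)=0$. Choose a germ $S\subseteq R^\circ$ through $\Tt$ complementary to $(\Gg_{>0}+\CC\lambda)\cdot\Tt$, and put $\Psi(\xi,u,\tau)=\exp(\xi)\tau^\lambda u$ for $\xi\in\Gg_{>0}$ and $u\in S$. Differentiating as above gives $\ord\Psi^*\omega\leq-(n_1+2n_2)$. The lowest degree in $\Lambda^r\Gg$ is $-(r+n_2)$, so $\ord\Psi^*v\geq-(r+n_2)$. By \eqref{eq:test}, the $m_F$ are not all zero and $\sum m_F(P_F-3\varphi_F)\geq0$. Hence $\sigma\geq3$, and (b) implies (c).\qed

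\subsection{The Dynkin grading and the case of $\Gg_2$}\label{sec:dynkin}
Complete $e$ to an $\sll_2$-triple $(e,h,f)$, and take $\lambda=h$ and $d=2$. Then $\Bb:=\gr\Aa$ belongs to $R$ and contains $e$. Since $e$ is general in $\Aa$, both $\Aa$ and $\Bb$ lie in the closure of the orbit $\oo=G\cdot e$. The linear space $\Bb$ therefore lies in the tangent space $[\Gg,e]$. Hence it lies in $\Uu:=\Gg^e\cap[\Gg,e]$, which is the positive-degree part of the centralizer $\Gg^e$. By $\sll_2$-theory, $w(\Uu)=\dim\oo$.

The positive-degree part of $\gr\Ss$ is contained in $\Nn:=\{z\in\Uu:[z,\Bb]\subseteq\Bb\}$. So it suffices to prove
\begin{equation}\label{eq:dynkin}
w(\Nn)<2w(\Bb)+2r.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:alg} for $\Gg_2$]
The non-zero nilpotent orbits have dimensions $6$, $8$, $10$ and $12$. We always have $w(\Bb)\geq2+1$, so the right side of \eqref{eq:dynkin} is at least $10$. This settles the first two orbits. The third orbit is even, so $w(\Bb)\geq4$ and the right side is at least $12$. For the regular orbit, $\Bb=\Uu$ and $w(\Bb)=12$.
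\end{proof}

\section{Classical types with $e^3\neq0$}\label{sec:large}

From now on, $\Gg$ is $\sll_n$ $(2\leq n\leq10)$, $\spp_n$ $(n=4,6,8)$ or $\so_n$ $(7\leq n\leq12)$, acting on $V=\CC^n$. In this section we assume $e^3\neq0$ and prove \eqref{eq:dynkin}. Let $\mu$ be the Jordan type of $e$, and let $m_i$ be the multiplicity of the part $i$.

Taking limits from Cartan subalgebras shows that $\Bb$ is closed under triple products. In $\sll_n$ it is closed under products, because $\CC\oplus\Bb$ is. Let $\Bb^0\subseteq\Bb$ be the span of the powers of $e$ that lie in $\Gg$. Give an element of degree $j$ the \emph{credit} $2j-4$. Let $c^0$ and $c$ be the total credits of homogeneous bases of $\Bb^0$ and $\Bb/\Bb^0$. Define the \emph{loss} $\ell:=w(\Uu)-w(\Nn)\geq0$. Then \eqref{eq:dynkin} reads
\begin{equation}\label{eq:credit}
c+\ell>\Theta:=\dim\oo-6r-c^0.
\end{equation}

\subsection{Symplectic Lie algebras}
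Here $\Bb$ contains $e$ and $e^3$, so $2w(\Bb)+2r\geq4r+12$. This exceeds $\dim\oo$ unless $n=8$ and either $e^5\neq0$ or $\mu=(4,4)$. In the first case $w(\Bb)\geq19$ and $\dim\oo\leq32$. In the second case all degrees are even, so $w(\Bb)\geq12$, while $\dim\oo=28$. Thus \eqref{eq:dynkin} holds.

\subsection{Special linear Lie algebras}
Degenerate $\Bb$ to a subspace fixed by the torus that scales the Jordan blocks. This preserves $c$ and cannot increase $\ell$. Now $\Bb$ is spanned by its block-diagonal part and by \emph{arrows}, that is, homogeneous $\CC[e]$-linear maps between two distinct blocks. An arrow of rank $k$ between blocks of sizes $i$ and $j$ has degree $i+j-2k$. Since $\Bb$ is commutative, all its arrows at a block of size $1$ point in the same direction.

Since $e\Bb\subseteq\Bb$, the arrows in $\Bb$ from one block to another form a \emph{string} with ranks $1,\dots,k$. The diagonal part of $\Bb/\Bb^0$ can be represented by elements vanishing on a fixed largest block. It is filtered by similar strings, at most one for each other block. The average credit in a string is at least $2$, with these exceptions:
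\begin{itemize}
\item sizes $(2,1)$: one element, of credit $-2$;
\item sizes $(2,2)$ or $(3,1)$: one element, of credit $0$;
\item sizes $(3,2)$ with $k=2$: two elements, of total credit $0$.
\end{itemize}
In particular, $c\geq-2m_1m_2$. We have $c^0=2(\mu_1-1)(\mu_1-2)$ and $\dim\oo=n^2-\sum(\mu_i')^2$, where $\mu'$ is the transposed partition. These formulas give $\Theta<-2m_1m_2$ except for eleven partitions. For eight of them, counting the $n-\mu_1$ elements of $\Bb/\Bb^0$ by the rules above is enough:
\[\begin{array}{c|cccccccc}
\mu&(5,5)&(5,4,1)&(4,4,2)&(4,4,1^2)&(4,3,3)&(4,3,1^3)&(4,2,1^4)&(4,4,1)\\\hline
\Theta&2&0&8&6&6&0&-8&0\\
c\geq&10&10&10&12&12&6&-6&10
\end{array}\]
In the other three cases $\dim\Bb/\Bb^0=6$. We write $Q,T,D,S$ for blocks of sizes $4,3,2,1$.

\smallskip
\emph{The case $\mu=(4,2,2,2)$, $\Theta=0$.} All degrees are even, so $c\geq0$. If $c=0$, then $\Bb/\Bb^0$ lies in degree $2$, and $\Bb$ must contain an arrow $D\to D'$. Its bracket with the injective arrow $D'\to Q$ has degree $4$ and is not in $\Bb$. Hence $\ell>0$.

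\smallskip
\emph{The case $\mu=(4,2,2,1,1)$, $\Theta=-2$.} Let $\alpha\leq4$ be the number of arrows of degree $1$ in $\Bb$. We may assume $\alpha\geq1$. Suppose that $S\to D$ is one of them, the other direction being symmetric. Either $Q\to S$ is not in $\Nn$ (loss $3$), or the rank one arrow $Q\to D$ is in $\Bb$ (credit $4$). Either the injective arrow $D\to Q$ is not in $\Nn$ (loss $2$), or $S\to Q$ is in $\Bb$ (credit $2$). Thus $c+\ell\geq5-2\alpha$, which suffices if $\alpha\leq3$. If $\alpha=4$, each $S$ is joined to both blocks of size $2$. The first dichotomy, applied to both choices of $S$, then gives loss $6$ or credit $8$. So $c+\ell\geq6+2-8=0$.

\smallskip
\emph{The case $\mu=(4,3,2,1)$, $\Theta=4$.} Let $e_D,e_T$ be the restrictions of $e$ to the blocks. Order the diagonal filtration so that a string of sizes $(2,2)$ is spanned by $e_D$. A rank two arrow between $T$ and $D$ commutes neither with $e_D$ nor with the opposite rank two arrow. So the exceptional strings of sizes $(2,2)$ and $(3,2)$ contain at most two elements in total.

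Suppose that $\Bb$ has arrows joining $S$ to both $D$ and $T$, say pointing away from $S$. Then $c\geq2$. If $Q\to S$ is not in $\Nn$, then $\ell\geq3$. Otherwise $\Bb$ contains strings $Q\to D$ and $Q\to T$, of credits at least $4$ and $6$, and $c\geq8$.

If $\Bb$ has at most one of these two arrows at $S$, then $c\geq4$. Equality requires a rank two arrow $y\in\Bb$ between $T$ and $D$. The bracket of $y$ with the opposite rank two arrow is a non-zero multiple of $e_T-e_D$, which does not commute with $y$. Hence $\ell\geq1$.

\subsection{Orthogonal Lie algebras}
Let $M_i$ be the multiplicity space of the part $i$. For $i>j$, the centralizer $\Gg^e$ contains a copy of $M_i\otimes M_j$ in each of the degrees $i-j,i-j+2,\dots,i+j-2$. For each $i$ it contains $\Lambda^2M_i$ and $S^2M_i$ alternately in the degrees $2i-2,2i-4,\dots,0$. These spaces span $\Gg^e$.

We have $c\geq-2\dim\Uu_1$. Also, $c^0=8$ if $\mu_1\leq5$ and $c^0\geq24$ otherwise. Using $\dim\Gg^e=\frac12\bigl(\sum(\mu_i')^2-\sum_{i\text{ odd}}m_i\bigr)$, one finds $\Theta<-2\dim\Uu_1$ except in the following cases.
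\[\begin{array}{c|cccccccc}
n=12&(5,5,1^2)&(5,3,3,1)&(5,3,2,2)&(5,3,1^4)&(5,2,2,1^3)&(4,4,3,1)&(4,4,2,2)&(4,4,1^4)\\
\Theta&8&6&4&2&0&4&2&0\\\hline
n=11&(5,5,1)&(5,3,3)&&(5,3,1^3)&(5,2,2,1^2)&(4,4,3)&&(4,4,1^3)\\
\Theta&6&4&&2&0&2&&0
\end{array}\]
In all of them, $\dim\Bb/\Bb^0=r-2$.

\smallskip
\emph{Two parts equal to $5$.} All degrees are even, and multiplication by $e^2$ embeds $\Bb_2/\CC e$ in $\Bb_6/\CC e^3$. Hence $c\geq4(r-2)\geq12$.

\smallskip
\emph{One part equal to $5$.} Write $V=V_5\oplus V'$, where $V_5$ is the block of size $5$. Then $\Gg^e=\so(V_5)^e\oplus\so(V')^e\oplus L$. Here $L\simeq V'$ as a module over $\so(V')^e$, and a vector of $h$-weight $j$ has degree $j+4\geq2$. Put $\beta:=\dim\Bb_1$. The space $\Uu_1$ is non-zero only for $(5,3,2,2)$ and $(5,2,2,1^{m_1})$, where a component of the bracket is a symplectic form on it. In these cases $\beta\leq1$ and $\beta\leq m_1\leq3$, respectively.

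If $\Bb/\Bb^0$ vanishes in degrees $1$ and $2$, then $c\geq2(r-2)>\Theta$. If some $y\in\Bb_2$ has a non-zero component in $L$, then $3$ is a part of $\mu$ and $e^2y\in\Bb_6\setminus\Bb^0$. So $c\geq8-2\beta>\Theta$.

Otherwise, choose a non-zero $y\in\Bb\cap\so(V')$ of the least possible degree $i\in\{1,2\}$. Take homogeneous $a,a'\in V'$ with $\langle ya,a'\rangle\neq0$. Their degrees in $L$ sum to $8-i$, and $y$ is injective on their span. Each dimension of this span in degree $j$ either contributes loss $j$, or produces an element of $\Bb\cap L$ of credit $2(j+i-2)\geq j$. Therefore $c+\ell\geq8-i-2\beta$. This exceeds $\Theta$ except for $\mu=(5,3,3,1)$. In that case $i=2$ and the same count gives $\ell+c/2\geq6$, so it suffices to show $c>0$. The degree $2$ part of $\so(V')^e$ has dimension $5$, and the bracket on it is an alternating form of rank $4$. Hence $\dim\Bb_2/\CC e\leq3<r-2$, and $c>0$.

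\smallskip
\emph{Two parts equal to $4$.} For $(4,4,1^{m_1})$, the space $\Uu/\CC e$ starts in degree $3$, so $c>0$.

For $(4,4,2,2)$, all degrees are even and $\Uu_2/\CC e=\CC\oplus(M_4\otimes M_2)$. The component of the bracket in $S^2M_4$, paired with a non-degenerate quadratic form, is a symplectic form on $M_4\otimes M_2$. So $\dim\Bb_2/\CC e\leq3$, and $c\geq4$.

For $(4,4,3,1^{m_1})$, multiplication by $e^2$ embeds $\Bb_1$ in $\Bb_5$. So the elements of $\Bb/\Bb^0$ outside degree $2$ have average credit at least $2$. As $\dim\Uu_2/\CC e=1+m_1$ and $r-2=3+m_1$, we get $c\geq4$. This settles $m_1=0$. If $m_1=1$ and $c=4$, then $\Bb\supseteq\Uu_2$. In that case $\ell=0$ would force $\Bb$ to contain the four-dimensional space $[\Uu_1,\Uu_2]=\Uu_3$ as well, which is impossible since $r-2=4$.

This proves Proposition~\ref{prop:alg} when $e^3\neq0$.

\section{Classical types with $e^3=0$}\label{sec:small}

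Suppose that $e^3=0$. Since $e$ is general and $\Aa$ is commutative, polarization gives $\Aa^3V=0$. Put
\[I:=\Aa V,\qquad U:=I\cap\ker\Aa,\qquad M:=I/U,\qquad k:=\dim U,\qquad m:=\dim M,\]
where $\ker\Aa$ is the common kernel. We choose a splitting $V=U\oplus V_0\oplus P$ as follows. For $\sll_n$, take $I=U\oplus V_0$, so that $V_0=M$. For $\so_n$ and $\spp_n$, we have $\ker\Aa=I^\perp$, so $U$ is the radical of $I$. Take $P$ isotropic and dual to $U$, and let $V_0=(U\oplus P)^\perp$. Then $M$ is a non-degenerate subspace of $V_0$.

Let $\lambda$ act by $1,0,-1$ on $U,V_0,P$, up to a common scalar. In this section $\Gg_1$ and $\Gg_2$ denote the graded pieces for $\lambda$. Then $\Aa\subseteq\Gg_1\oplus\Gg_2$. Write $\Bb:=\gr\Aa=\Bb_1\oplus\Bb_2$ and $\beta_i:=\dim\Bb_i$, so that $\beta_1+\beta_2=r$. An element $x\in\Gg_1$ is a pair of maps $x':P\to V_0$ and $x'':V_0\to U$. For $\so_n$ and $\spp_n$ these are adjoint up to sign. For $x,y\in\Bb_1$ we have
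\[x''y'=y''x'.\]
By construction, the images of the $x'$ for $x\in\Bb_1$ span $M$, and the $x''$ have no common kernel in $M$. It follows that $x\in\Bb_1$ is determined by $x'$, and also by $x''|_M$.

\begin{lemma}\label{lem:beta}
If $m\leq3$, then $\beta_1\leq m$. If $m=4$, then $\beta_1\leq5$ for $\sll_n$ and $\beta_1\leq4$ for $\so_n$ and $\spp_n$.
\end{lemma}

\begin{proof}
For $a\in P$, let $M_a:=\{x'a:x\in\Bb_1\}$. Choose $a_0$ with $t:=\dim M_{a_0}$ maximal. Then choose $a_1,a_2,\dots$ such that each $M_{a_i}$ enlarges the preceding sum by some dimension $d_i\geq1$, until the sum is $M$. Let $K_i\subseteq\Bb_1$ consist of those $x$ for which $x'$ kills $a_0,\dots,a_i$. For $x\in K_i$, the map $x''$ kills $M_{a_0}+\dots+M_{a_i}$. So the last $K_i$ is zero.

For $x\in K_0$, the maximality of $t$, applied to $a_0+\tau a$ for small $\tau$, gives $x'P\subseteq M_{a_0}$. Thus $K_{i-1}/K_i$ embeds in $M_{a_0}$ via $x\mapsto x'a_i$. Suppose that this embedding is onto. Let $y\in\Bb_1$ be such that $y'a_i$ lies in the preceding sum. Then $y''x'a_i=x''y'a_i=0$ for $x\in K_{i-1}$, so $y''M_{a_0}=0$. Hence $z''y'a_0=0$ for all $z\in\Bb_1$, and $y\in K_0$. Such $y$ form a subspace of codimension $d_i$, so $d_i\geq t$.

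We conclude that $\dim K_{i-1}/K_i\leq t$, with strict inequality if $d_i<t$. This gives $\beta_1\leq m$ when $t\leq2$ or $t=m$. The remaining case is $t=3$, $m=4$, where $\dim K_0\leq2$. For $\so_n$ and $\spp_n$, the equation $x''M_{a_0}=0$ also confines $x'P$ to the line $M\cap M_{a_0}^\perp$, so $\dim K_0\leq1$.
\end{proof}

Put $p:=\dim P$ and $w_+:=\dim\Gg_1+2\dim\Gg_2$. For $\sll_n$ we have $w_+=m(p+k)+2pk\leq(n^2-m^2)/2<6r$. For $\so_n$ and $\spp_n$, $w_+$ equals $k(n-k-1)$ and $k(n-k+1)$ respectively, and is at most $5r$. If $\beta_1=0$, take $d=2$. The right side of \eqref{eq:key} is then $6r>w_+\geq w(\Ss)$, as required.

From now on $\beta_1>0$, and we take $d=1$. The degree one component $\bar e$ of $e$ is general in $\Bb_1$. Let $\rho$ be the rank of $\bar e'$. In this section we put
\[\Nn_1:=\{z\in\Gg_1:[z,\bar e]=0,\ [z,\Bb_1]\subseteq\Bb_2\},\qquad\ell:=\dim\Gg_1/\Nn_1.\]
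Then $w(\Ss)\leq w_+-\ell$ and $w(\Aa)=r+\beta_2$. So it suffices to prove
\begin{equation}\label{eq:small}
\ell+2\beta_2>w_+-3r.
\end{equation}
In two situations we will modify the grading instead. We use repeatedly that a linear space of maps of rank at most one has a common kernel of codimension one or a common image of dimension one.

\subsection{Special linear Lie algebras}
Let $\rho''$ be the rank of $\bar e''$. The map $\ad\bar e:\Gg_1\to\Gg_2$ has rank $pk-(p-\rho)(k-\rho'')$. Hence
\begin{equation}\label{eq:rank}
\ell\geq pk-(p-\rho)(k-\rho'')\geq p+k-1=r-m.
\end{equation}

\emph{Suppose $\beta_1\leq m$.} Then $\ell+2\beta_2\geq3(r-m)$, while
\[w_+-3r-3(r-m)\leq\tfrac12\bigl((n-2)(n-10)-(m-2)(m-4)\bigr).\]
The left side is an integer, so it is at most $0$. Therefore \eqref{eq:small} can fail only by equality, and only if $n=10$, $2\leq m\leq4$, $|p-k|\leq1$, $\beta_1=m$ and both inequalities in \eqref{eq:rank} are equalities. In that case $p,k\geq3$ and $\rho=\rho''=1$. So for $x\in\Bb_1$, the maps $x'$ kill a common hyperplane $P_0\subset P$, and the maps $x''$ take values in a common line $U_0\subset U$.

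Moreover, $\Nn_1$ is the whole centralizer of $\bar e$ in $\Gg_1$, so it contains every $(0,z'')$ with $z''\bar e'=0$. Bracketing with an $x\in\Bb_1$ such that $x'$ and $\bar e'$ have different images shows that $\Bb_2\supseteq\Hom(P/P_0,U)$. Let $\theta$ commute with $\lambda$ and act by $1$ on $U_0$, by $-1$ on a complement of $P_0$ in $P$, and by $0$ on $P_0$, $V_0$ and a complement of $U_0$ in $U$. Then $\Bb_1$ has $\theta$-degree $1$, and $w_\theta(\Bb)\geq m+k+1\geq6$. Every subspace of $\Gg$ has $w_\theta\leq2n-2=18$. Replace $\lambda$ by $\lambda+\varepsilon\theta$ and $d$ by $1+\varepsilon$, for small $\varepsilon>0$. The left side of \eqref{eq:key} increases by at most $18\varepsilon$, and the right side by at least $(12+9)\varepsilon$. So \eqref{eq:key} fails.

\smallskip
\emph{Suppose $\beta_1>m$.} Then $m\geq4$ by Lemma~\ref{lem:beta}. Also $\rho,\rho''\geq2$, since either rank being one forces $\beta_1\leq m$. In particular, $p,k\geq2$.

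If $m=4$, then $\beta_2=n-6$, and \eqref{eq:rank} gives $\ell\geq2n-12$. For $n=8,9,10$ the left side of \eqref{eq:small} is at least $8,12,16$, and the right side is at most $3,8,15$.

If $m\geq5$, then after transposing the graded data we may assume that $(p,m,k)$ is $(2,5,2)$, $(2,5,3)$ or $(2,6,2)$. The images of $\bar e'$ and of at most $m-2$ further maps $x'$ span $M$. An element $(0,z'')\in\Nn_1$ is determined by the corresponding composites $z''x'\in\Bb_2$. So $\ell\geq mk-(m-2)\beta_2$. Since $\beta_2\leq r-m-1$, the left side of \eqref{eq:small} is at least $8,12,8$ in the three cases. The right side is $4,10,5$.

\subsection{Symplectic Lie algebras}
Here $m\geq2$, and the right side of \eqref{eq:small} is negative unless $(n,k)$ is $(6,2)$, $(8,2)$ or $(8,3)$, where it equals $1$, $2$ or $6$. The map $\ad\bar e:\Gg_1\to S^2U$ has rank at least $k$, so $\ell\geq k$. This settles $(6,2)$. For $(8,3)$, Lemma~\ref{lem:beta} gives $\beta_2\geq2$, which suffices. For $(8,2)$ we are done if $\beta_2>0$. If $\beta_2=0$, then $\ell\geq\beta_1=4$, because a general component of the bracket is a symplectic form on $\Gg_1$.

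\subsection{Orthogonal Lie algebras}
Here $\Gg_1=U\otimes V_0$ and $\Gg_2=\Lambda^2U$.

\smallskip
\emph{Suppose $\rho=1$.} Then $\Bb_1=u\otimes M$ for some $u\in U$. Write $U=\CC u\oplus U'$ and $t:=\dim\Bb_2\cap(u\wedge U)$. Consider the grading in which $u$ has weight $2$, $U'$ has weight $1$ and $V_0$ has weight $0$. For this grading we can take $d=2$, and $w(\Aa)=2r+t$. The positive degrees of $\Gg$ sum to $w_++n-2$. The degree two component of $e$ maps the degree one part of $\Gg$ onto $u\wedge U'$. Hence
\[w(\Ss)\leq w_++n-2-(k-1)=(k+1)(n-k-1)\leq6r,\]
and the last inequality is strict for $k\leq3$. The right side of \eqref{eq:key} is $6r+2t$, so we are done unless $k\geq4$ and $t=0$. In that case return to $\lambda$. As $[\Gg_1,\Bb_1]\subseteq u\wedge U$, the space $\Nn_1$ centralizes $\Bb_1$, and $\ell=(k-1)\beta_1\geq3\beta_1$. Thus $\ell+2\beta_2>2r\geq w_+-3r$.

\smallskip
\emph{Suppose $\rho\geq2$.} Then $k,m\geq2$. Identify $\Gg_2^*$ with $\Lambda^2P\subseteq\Hom(U,P)$. The annihilator of $\Nn_1$, whose dimension is $\ell$, is
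\begin{equation}\label{eq:ann}
\bar e'\circ\Lambda^2P+\sum_{x\in\Bb_1}x'\circ\Bb_2^\perp\ \subseteq\ \Hom(U,V_0).
\end{equation}
For a map $y$ of rank $i$ on $P$, the space $y\circ\Lambda^2P$ has dimension $g(i):=\binom k2-\binom{k-i}2$. Choose $x_1=\bar e,x_2,\dots,x_j\in\Bb_1$ whose images successively enlarge the span by $d_1=\rho,d_2,\dots,d_j\geq1$ dimensions, with $\sum d_i=m$. Filtering \eqref{eq:ann} by these spans gives
\begin{equation}\label{eq:chain}
\ell\geq g(\rho)\geq2k-3,\qquad\ell\geq g(\rho)+\sum_{i\geq2}\bigl(g(d_i)-\beta_2\bigr).
\end{equation}

\emph{The case $k=2$.} Here $w_+-3r\leq1$. If $\beta_2>0$ we are done. Otherwise $\ell\geq\beta_1=r$, since the bracket is a symplectic form on $\Gg_1$.

\smallskip
\emph{The case $k=5$.} Here $n=12$ and $m=2$. By Lemma~\ref{lem:beta}, $\beta_2\geq4$. So $\ell+2\beta_2\geq15>12=w_+-3r$.

\smallskip
\emph{The case $k=4$.} Here $m\leq n-8$, and $w_+-3r$ is $5,9,10$ for $n=10,11,12$. Since $\ell\geq5$, we are done if $\beta_2\geq3$. By Lemma~\ref{lem:beta}, the only other possibility is $\beta_2=2$ with $(n,m)=(11,3)$ or $(12,4)$. It then suffices to show $\ell\geq m+3$. We have $g(1)=3$, $g(2)=5$ and $g(3)=g(4)=6$, so this follows from \eqref{eq:chain} when $\rho\leq3$.

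If $\rho=4$, identify $P$ with $V_0$ by $\bar e'$. The centralizer of $\bar e$ in $\Gg_1$ consists of the symmetric $4\times4$ matrices, and its bracket is the commutator up to sign. The space $\Bb_1$ contains a non-scalar matrix $s$. The map $z\mapsto[s,z]$ on symmetric matrices has rank at least $3$. Indeed, its rank is the dimension of the $SO_4$-orbit of $s$, and the minimal non-zero orbit of traceless symmetric matrices has dimension $3$. As $3>\beta_2$, we get $\ell\geq6+1$.

\smallskip
\emph{The case $k=3$.} Here $g(1)=2$ and $g(2)=g(3)=3$. If $n\leq10$, then $w_+-3r\leq3$ and Lemma~\ref{lem:beta} gives $\beta_2\geq1$, which suffices. If $n\geq11$, then $w_+-3r=6$, and we are done when $\beta_2\geq2$. For the two remaining values of $\beta_2$, let $M_1$ be the image of $\bar e'$.

Let $\beta_2=1$. Then $\beta_1\geq4$, so $m\geq4$, and we need $\ell\geq5$. This follows from \eqref{eq:chain} unless $(d_i)=(3,1)$. Suppose that $(d_i)=(3,1)$ and $\ell=4$. Then the space \eqref{eq:ann} has one-dimensional image modulo $M_1$, and it meets $\Hom(U,M_1)$ exactly in $\bar e'\circ\Lambda^2P$. Write $\Bb_2^\perp=a\wedge P$ with $a\in P$. If $\psi\in P^*$ and $\psi(a)\neq0$, then $\psi\circ(a\wedge P)$ has dimension $2$. So modulo $M_1$, all the maps $x'$ kill $a$, and they span a space of dimension at most $2$. As $\beta_1\geq4$, some $x\in\Bb_1$ has $x'=\bar e's$ with $s\in\mathrm{End}(P)$ non-scalar, and $s\circ(a\wedge P)\subseteq\Lambda^2P$. This inclusion says that $(sa)\,b=(sb)\,a$ in $S^2P$ for all $b\in P$. That forces $s$ to be scalar, a contradiction.

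Let $\beta_2=0$. Then $\beta_1\geq5$, so $m\geq5$, and we need $\ell\geq7$. This follows from \eqref{eq:chain} if $j\geq3$. Otherwise $d_1,d_2\geq2$ and $\ell\geq6$. Suppose that $\ell=6$. Then \eqref{eq:ann} equals $x_1'\circ\Lambda^2P\oplus x_2'\circ\Lambda^2P$, and the second summand injects modulo $M_1$. Note that an inclusion $z\circ\Lambda^2P\subseteq y\circ\Lambda^2P$ forces $z\in\CC y$: for every linear form $\psi$ on the target, it forces $\psi z\in\CC\psi y$. Applying this first modulo $M_1$ and then inside $M_1$ shows that $\Bb_1$ is spanned by $x_1$ and $x_2$. This contradicts $\beta_1\geq5$.

This completes the proof of Proposition~\ref{prop:alg}, and hence of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.\qed

\begin{thebibliography}{EIM}
\bibitem[CZ]{CZ} J.-Y. Charbonnel and M. Zaiter, \emph{On the generalized commuting varieties of a reductive Lie algebra}, arXiv:1508.06174.
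\bibitem[CM]{CM} D. Collingwood and W. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.
\bibitem[dFD]{dFD} T. de Fernex and R. Docampo, \emph{Jacobian discrepancies and rational singularities}, J. Eur. Math. Soc. 16 (2014).
\bibitem[EI]{EI} L. Ein and S. Ishii, \emph{Singularities with respect to Mather--Jacobian discrepancies}, arXiv:1310.6882.
\bibitem[EIM]{EIM} L. Ein, S. Ishii and M. Musta\c{t}\u{a}, \emph{Multiplier ideals via Mather discrepancy}, Adv. Stud. Pure Math. 70 (2016).
\bibitem[Gin]{Gin} V. Ginzburg, \emph{Isospectral commuting variety, the Harish-Chandra $\mathcal D$-module, and principal nilpotent pairs}, Duke Math. J. 161 (2012).
\bibitem[Goy]{Goy} P. Goyal, \emph{The commuting scheme of $\mathfrak g_2$ and a degree formula for commuting schemes}, arXiv:2610.05018.
\bibitem[IM]{IM} A. Iliev and L. Manivel, \emph{Varieties of reductions for $\mathfrak{gl}_n$}, arXiv:math/0501329.
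\bibitem[Ish]{Ish} S. Ishii, \emph{Mather discrepancy and the arc spaces}, Ann. Inst. Fourier 63 (2013).
\bibitem[LB]{LB} M. Le Barbier Gr\"unewald, \emph{The variety of reductions for a reductive symmetric pair}, arXiv:1005.0746.
\bibitem[Li]{Li} C. Li, \emph{$G$-uniform stability and K\"ahler--Einstein metrics on Fano varieties}, Invent. Math. 227 (2022).
\bibitem[Mus]{Mus} M. Musta\c{t}\u{a}, \emph{Singularities of pairs via jet schemes}, J. Amer. Math. Soc. 15 (2002).
\bibitem[Ri]{Ri} R. W. Richardson, \emph{Commuting varieties of semisimple Lie algebras and algebraic groups}, Compositio Math. 38 (1979).
\bibitem[SY]{SY} J. Sempliner and X. Yang, \emph{On the normality of the commuting scheme}, arXiv:2609.27360.
\bibitem[S\v{S}]{SS} B. A. Sethuraman and K. \v{S}ivic, \emph{Jet schemes of the commuting matrix pairs scheme}, arXiv:0902.3467.
\bibitem[Wat]{Wat} K.-i. Watanabe, \emph{Rational singularities with $k^*$-action}, in: Commutative algebra (Trento, 1981), Dekker, 1983.
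\end{thebibliography}

\end{document}
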